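\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\KS}{\mathrm{KS}}

\title{A sharp threshold for subcubic graphs\\ with no eigenvalues in $(-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Royle classified the cubic graphs with no eigenvalues in $(-1,1)$, and Huang and Jiang extended the classification to subcubic graphs. We determine exactly how far the interval can be shrunk symmetrically before the combined list changes. Every connected subcubic graph outside the list has an eigenvalue of absolute value at most $\beta=0.8969\ldots$, and this value is attained by a unique graph, on $18$ vertices. All the others, including all the cubic ones, have an eigenvalue in $(-2/\sqrt5,2/\sqrt5)$.

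\vspace{5pt}
\noindent\emph{MSC2020:} Primary 05C50; Secondary 05B30.

\noindent\emph{Keywords: graph eigenvalues, subcubic graphs, spectral gap set}
\end{abstract}

\section{Introduction}

We prove that a connected graph of maximum degree at most three which has an eigenvalue in $(-1,1)$ must have one of absolute value at most $0.8969\ldots$, and that this constant is best possible.

The question comes from the theory of \emph{gap sets} of Koll\'ar and Sarnak \cite{KS}. These are the open subsets of $[-3,3]$ that are avoided by the spectra of infinitely many connected cubic graphs; the same definition can be made for subcubic graphs. Constructions in \cite{GM,KS} show that $(-1,1)$ is a gap set. Guo and Royle \cite{GR} found all the cubic graphs that avoid it and deduced that it is a maximal gap set. Huang and Jiang \cite{HJ} did the same for subcubic graphs.

The same interval appears in H\"uckel theory. Acharya, Jeter and Jiang \cite{AJJ} proved that the median eigenvalues of a connected subcubic graph lie in $[-1,1]$, with the Heawood graph as the only exception. For a bipartite graph these are the eigenvalues nearest to zero.

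These results leave open how close an unlisted graph can come to avoiding $(-1,1)$. Our main theorem answers this. The graph $H^+(3)$ is defined in Section~\ref{graphs}.

\begin{theorem}\label{main}
Let $G$ be a connected subcubic graph with no eigenvalues in $(-2/\sqrt5,2/\sqrt5)$. Then either $G$ has no eigenvalues in $(-1,1)$, or $G$ is the $18$-vertex graph $H^+(3)$. The eigenvalues of $H^+(3)$ in $(-1,1)$ are $\pm\beta$, where $\beta=0.8969\ldots$ is the root in $(0,1)$ of
\[
p(x)=x^5+3x^4-6x^3-20x^2+x+17.
\]
\end{theorem}

As $2/\sqrt5=0.8944\ldots<\beta$, the subcubic classification holds with $[-\beta,\beta]$ in place of $(-1,1)$, and fails for $(-\beta,\beta)$. As $H^+(3)$ is not cubic, the theorem of Guo and Royle holds unchanged for $(-2/\sqrt5,2/\sqrt5)$. We do not determine the optimal constant for cubic graphs alone, but it is at least $0.845$.

From \cite{GR} we borrow the passage to the bipartite double, the use of $A^2$ and the distance-two graph, and the growing of a chain of $4$-cycles. The adaptation of these ideas to vertices of degree two is due to \cite{HJ}. Both papers then use the classification of graphs with least eigenvalue at least $-2$ \cite{CGSS}. We have to go down to $-2.2$, whereas the extension of that classification by Acharya and Jiang \cite{AJ} reaches $-2.0198\ldots$. We therefore work with explicit test vectors. Playing $(-2)$-eigenvectors of small subgraphs against regularity is a classical device (compare \cite{DC}), which we make quantitative.

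Section~\ref{graphs} introduces the graphs. Bipartite graphs with a $4$-cycle are treated in Section~\ref{four}, which is where $H^+(3)$ appears. Sections~\ref{noncubic} and~\ref{cubic} treat larger girth, and Section~\ref{nonbip} treats non-bipartite graphs.

\section{The graphs}\label{graphs}

\subsection{Infinite families}

Let $B(k)$ consist of disjoint pairs of vertices $P_1,\dots,P_{2k}$, with $P_{2i-1}$ completely joined to $P_{2i}$, and $P_{2i}$ matched to $P_{2i+1}$. Matching $P_{2k}$ to $P_1$ gives the Guo--Mohar graph $\GM(k)$. Adding an edge inside each of $P_1$ and $P_{2k}$ gives the Koll\'ar--Sarnak graph $\KS(k)$.

To form $H(k)$, match $P_1$ to a new pair with a new common neighbour $t$, and match $P_{2k}$ to another new pair with a new common neighbour $t'$. Adding the edge $tt'$ gives $H^+(k)$.

\begin{theorem}[\cite{GR,HJ}]\label{known}
The connected cubic graphs with no eigenvalues in $(-1,1)$ are $\GM(k)$ and $\KS(k)$ for $k\ge2$, and $14$ sporadic graphs. The connected subcubic ones that are not cubic are $H(k)$ for $k\geq1$, one non-bipartite infinite family, and seven sporadic graphs, among them $H^+(1)$.
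\end{theorem}

\subsection{Sporadic graphs}

For $m=1,2,3$, let $N$ be the vertex-edge incidence matrix of $K_m$ with $4-m$ half-edges added at each vertex. Let $\Theta_m$ be the bipartite graph with biadjacency matrix $\left(\begin{smallmatrix}0&N\\N^T&I\end{smallmatrix}\right)$. These graphs have $8$, $14$ and $18$ vertices and occur in \cite{HJ}. Up to sign, each eigenvalue is $1$ or satisfies $\lambda^2-\lambda=\nu$ for an eigenvalue $\nu\ge2$ of $NN^T$. So none lies in $(-1,1)$.

In $H^+(3)$, the vectors that vanish at $t,t'$ and sum to zero on each pair give eigenvalues $\pm1$. The vectors constant on pairs split into two five-dimensional spaces under the reflection exchanging $t$ and $t'$. On the symmetric one, $A$ is tridiagonal with diagonal $(1,0,0,0,2)$ and off-diagonal $(\sqrt2,1,2,1)$, and has characteristic polynomial $-p(-x)$. The other gives $p(x)$. The signs of $p$ at $-3,-\frac52,-2,-1,0,1,3$ show that $\beta$ is its only root in $(-1,1)$. This proves the last sentence of Theorem~\ref{main}.

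\section{Proofs}

Put $Q(f)=\|Af\|^2-0.8\|f\|^2$. A graph has no eigenvalues in $(-2/\sqrt5,2/\sqrt5)$ exactly when $Q$ is positive semi-definite. Nearly all the work goes into the following statement.

\begin{theorem}\label{bip}
Let $G$ be a connected bipartite subcubic graph for which $Q$ is positive semi-definite. Then $G=H^+(3)$, or $G$ has no eigenvalues in $(-1,1)$.
\end{theorem}

We assume these hypotheses until Section~\ref{nonbip}. A vertex, or a set of vertices, also stands for its characteristic vector. All test vectors lie on one colour class. The \emph{field} of $f$ is the restriction of $A^2f$ to the vertices outside the support of $f$.

Suppose that $k$ vertices have field at least $1$, and that any two of them have at most one common neighbour. Giving them the value $-1/(k+1.2)$ lowers $Q(f)$ by at least $\gamma_k=k/(k+1.2)$. We say that they \emph{yield} $\gamma_k$. Here
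\[
\gamma_1>0.454,\qquad \gamma_2=0.625,\qquad \gamma_3>0.714,\qquad \gamma_4>0.769.
\]
The same holds for negative fields, and yields scale with the square of the field. The yields of two sets add if their fields have opposite signs, or if no path of length two joins the sets. A vertex of degree two with field $\pm1$ yields $5/6$. Two vertices with one common neighbour and fields $1$ and $-1$ yield $5/3$. \emph{The total yield cannot exceed $Q(f)$.}

For example, a leaf $v$ has $Q(v)=0.2<\gamma_1$, so no vertex is at distance two from it and $G=K_2$. We may therefore assume that all degrees are two or three.

\subsection{Bipartite with girth equal to $4$}\label{four}

\begin{lemma}\label{girth4}
If $G$ has a $4$-cycle, then $G$ is $\GM(k)$, $H(k)$, $H^+(1)$ or $H^+(3)$.
\end{lemma}

\begin{proof}
Call $\{w,w'\}$ a \emph{couple} if $w$ and $w'$ have two common neighbours. Since $Q(w-w')\ge0$, each then has a further, \emph{private}, neighbour, say $u$ and $u'$. Now $Q(w-w')=0.4<\gamma_1$, so the field vanishes:
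\begin{equation}\label{couple}
N(u)\setminus\{w\}=N(u')\setminus\{w'\}.
\end{equation}

Choose a subgraph $B(k)$ with $k$ maximal. If a private neighbour of $P_1$ lies in $B(k)$, then by \eqref{couple} both lie in $P_{2k}$, and $G=\GM(k)$. Otherwise \eqref{couple} and maximality show that the private neighbours $u,u'$ of $P_1$ have degree two and a common neighbour $t$, and likewise at the other end. So $G$ contains $H(k)$, and only $t,t'$ can have further neighbours. Neither lies on a $4$-cycle, since all vertices of a $4$-cycle have degree three.

Suppose that $t$ has a third neighbour $z$, and that $G\ne H^+(1)$. The vector
\[
f=z-0.8(u+u')+0.4P_2
\]
has $Q(f)=\deg z-2.4$. So $z$ has two more neighbours $y_1,y_2$, and $Q(f)=0.6$. Every other neighbour of $y_i$ has field at least $1$. As $4\gamma_1>0.6$, the only common neighbour of $y_1$ and $y_2$ is $z$. Choose a neighbour $z_i\neq z$ of $y_i$. As $\gamma_2>0.6$, the pair $\{z_1,z_2\}$ is a couple, and $y_1,y_2$ have degree two by \eqref{couple}.

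Take $c\in P_4$ if $k\ge2$, and $c=t'$ if $k=1$. The field of $f$ at $c$ is at least $0.8$. The vector $f-(z_1+z_2)/4$ has $Q\le1/8$, and it has $Q<0$ if $c\in\{z_1,z_2\}$. Since $0.8^2\gamma_1>1/8$, the vertex $c$ must be a private neighbour of the couple $N(z_1)\cap N(z_2)$.

If $z=t'$, that couple is $P_{2k-1}$, so $k=3$. If $z\ne t'$, the couple lies outside $H(k)$. Then $c=t'$, and \eqref{couple} puts $t'$ on a $4$-cycle, a contradiction.
\end{proof}

\subsection{Bipartite with girth at least $6$: non-cubic graphs}\label{noncubic}

Now let $G$ have no $4$-cycle. Call the two colour classes \emph{points} and \emph{lines}, and identify a line with its set of points. Vertices of degree two are \emph{light}, and the others are \emph{heavy}. Write $a\sim b$ if the distinct points $a,b$ lie on a line, denoted $ab$. This defines a graph $X$ on the points, with adjacency matrix $B$; ``adjacent'' and ``neighbour'' now refer to $X$. For $f$ on the points,
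\[
Q(f)=\sum_v(\deg_G v-0.8)f(v)^2+f^TBf.
\]
There is a corresponding graph $X^*$ on the lines, and every statement has a dual. A \emph{quadrangle} is an $8$-cycle of $G$, specified by its points or by its lines. A heavy point of an induced cycle of $X$ lies on one line not used by the cycle, its \emph{third line}. The \emph{field} of an induced even cycle is the field of its alternating $\pm1$ vector.

\begin{lemma}\label{C4}
Let heavy points $p_1,\dots,p_4$ induce a $4$-cycle, with third lines $m_1,\dots,m_4$. Its field does not take both signs. If the $m_j$ are heavy, then the field vanishes, and $m_j=\{p_j,r_{j-1},r_j\}$ for four distinct points $r_j$.
\end{lemma}

\begin{proof}
The alternating vector has $Q=0.8<2\gamma_1$. Its field is $\sum_j(-1)^j(m_j\setminus\{p_j\})$, which has sum zero when the $m_j$ are heavy.
\end{proof}

\begin{lemma}\label{twin}
If $z\sim z'$ are light points, then their other lines are light and meet.
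\end{lemma}

\begin{proof}
Since $Q(z-z')=0.4$, these two lines have the same remaining points.
\end{proof}

If a light point $z$ has field $\sigma$, we can \emph{fill} it, by giving it the value $-\sigma/1.2$. This changes $Q(f)$ to $Q_z(f)=Q(f)-\sigma^2/1.2$, and alters the field only at neighbours of $z$. Filling two adjacent light points, each with field $\sigma$, lowers $Q$ by $\sigma^2/1.1$.

\begin{lemma}\label{simp}
The neighbours of a light point are pairwise adjacent.
\end{lemma}

\begin{proof}
Let $z$ be light, with lines $L\ni a$ and $L'\ni b$, where $a\not\sim b$. Let $D$ be the set of neighbours of $z$. Let $O_a$ and $O_b$ be the sets of neighbours of $a$ and $b$ outside $D\cup\{z\}$, and put $O=O_a\cup O_b$.

\emph{Step 1: all points of $D$ are heavy.} By Lemma~\ref{twin}, a light $c\in D$ is adjacent to the rest of $D$. So $a,b$ are heavy, and we may take $L=\{z,a\}$ and $L'=\{z,c,b\}$, with $\{a,c\}$ a line. The remaining line on $a$ is heavy by the dual of Lemma~\ref{twin}, so $|O_a|,|O_b|\ge2$. But filling $z$ and $c$ in $a+b$ gives $Q=4.4-4/1.1<\gamma_4$, a contradiction whether or not $O_a$ meets $O_b$.

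\emph{Step 2: general restrictions.} We have $Q_z(a+b)=16/15<\gamma_1+\gamma_2$ and $Q_z(a+0.6b)<0.86<2\gamma_1$. Hence:
\begin{quote}
(A) $O_a$ and $O_b$ are disjoint cliques. Each point of $O$ has at most one non-neighbour in $O$, and a light one has none.
\end{quote}
At most one line on $a$ is light. Otherwise the dual of Lemma~\ref{twin} gives two adjacent light points in $O_a$, and these yield $1/1.1>0.86$. It follows that $|O_a|\ge2$, and the same holds for $b$.

Let $a'\in L$ and $b'\in L'$ be the third points, when they exist. If $a'\not\sim b$, then $Q_z(a+b+a'/2)<0.75<\gamma_4$. So $a'\sim b$, and likewise $b'\sim a$. These arguments apply to every light vertex, and dually they give:
\begin{quote}
(B) If a light line has two heavy points, then every other line on either point meets some other line on the second point.
\end{quote}

\emph{Step 3: $O_a$ or $O_b$ has only two points.} Suppose not. If $|O_a|=4$, then every point of $O_b$ is the intersection of two lines that together cover $O_a$. Apart from $a$ there are at most two such points, which is too few. So $O_a=\{q,o_1,o_2\}$ and $O_b=\{q',y_1,y_2\}$, where $\{a,o_1,o_2\}$ and $\{b,y_1,y_2\}$ are lines. The other lines on $q$ are $qo_1,qo_2$, and those on $q'$ are $q'y_1,q'y_2$, so $q\not\sim q'$. By (A), we may label these lines as
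\[
\{q,o_1,y_1\},\quad\{q,o_2,y_2\},\quad\{q',o_1,y_2\},\quad\{q',o_2,y_1\}.
\]
By (B) the lines $aq$ and $bq'$ are heavy, so they contain $b'$ and $a'$ respectively. Now
\[
Q\bigl(4(a-b)-3(o_1+o_2-y_1-y_2)-2(q-q')+b'-a'\bigr)\le-0.4.
\]

We may thus assume that $|O_a|=2$. Then $b'$ exists, and either $ab'$ or the remaining line $m_a$ on $a$ is light. So $L$ is heavy and $a'$ exists.

\emph{Step 4: $a'\not\sim b'$.} If $m_a$ is light, its second point is heavy by (A). So in either case (B) gives a point $o\in m_a\cap O_a$ adjacent to $a'$ or $b'$. Suppose that $a'\sim b'$. Then $o$ must be the third point of $a'b'$. As $o\notin O_b$, the same reasoning shows that $|O_b|=3$. By (A), $o$ is adjacent to some $y\in O_b$ not on $a'b$. But $Q_z(4o-3y-a+2b-3a'-3b')<-1.2$.

\emph{Step 5.} Now $D$ induces the cycle $a,b',b,a'$. Write $m_v$ for the third line at $v$. By Lemma~\ref{C4}, after exchanging $\{a,b\}$ with $\{a',b'\}$ if necessary, every point of $O$ is adjacent to $a'$ or $b'$. By (A), it then has exactly two neighbours in $D$, and they are consecutive. Since $Q_z(D/2)=13/15<2\gamma_1$, the set $O$ is a clique.

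Two points of $O$ cannot have the same neighbours in $D$: the values $3$ on both, $-5$ on those neighbours and $-2$ on the rest of $D$ would give $Q_z\le-2/15$. So $O=\{o,r,y',y\}$, with neighbours $\{a',a\}$, $\{a,b'\}$, $\{b',b\}$, $\{b,a'\}$ respectively.

The point $o=m_a\cap m_{a'}$ has only one more line, so $r\in m_a$ or $y\in m_{a'}$. By symmetry let $y=m_{a'}\cap m_b$. Then $a'b$ is light, and $L$ and $m_b$ are non-adjacent neighbours of it in $X^*$. The dual set $O$ contains $ab'$, $m_a$, $m_{b'}$, $yr$ and $y'o$. If $r\in ab'$, then $m_a=\{a,o\}$ misses both $m_{b'}$ and $yr$. Otherwise $ab'=\{a,b'\}$ misses both $yr$ and $y'o$. Either case contradicts (A).
\end{proof}

If $k,k'$ are neighbours of a light point $z$, then $Q_z(k+k')\le46/15<4\cdot\frac56$. Hence:
\begin{quote}
(C) A common neighbour of $k$ and $k'$, other than $z$ and its neighbours, is heavy.
\end{quote}

\begin{lemma}\label{pair}
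Every light point lies on a light line.
\end{lemma}

\begin{proof}
Otherwise the neighbours of a light point $z$ form a $4$-clique $K$. Four of the lines joining its points miss $z$; call them \emph{sides}.

Suppose that two opposite sides meet, at $d$. By (C), $d$ has a third line. Since $Q_z(K-2d)=4/15$, every other point of this line lies on exactly one of the remaining sides. Let $o$ be such a point, on the side $\{k,k',o\}$. The third line on $o$ misses the sides on $d$, so $do$ is heavy by the dual of Lemma~\ref{simp}, say $do=\{d,o,o'\}$. Then $Q_z(k+k'-o)=19/15$, whereas $d$ and $o'$ yield $5/3$.

So the sides induce a $4$-cycle in $X^*$, and they are heavy by Lemma~\ref{simp}. By (C) and Lemma~\ref{C4}, their third points $o_1,\dots,o_4$ induce a $4$-cycle. By Lemma~\ref{simp} again, each line $o_io_{i+1}$ has a third point $s_i$. Let $k_i\in K$ be adjacent to $o_i$ and $o_{i+1}$. If $s_1\ne s_3$, then
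\[
Q\bigl(3(k_1-k_3)-2(o_1+o_2-o_3-o_4)+2(s_1-s_3)\bigr)\le-5.6.
\]
Hence $s_1=s_3$, and similarly $s_2=s_4$. But then $Q_z(K-\sum o_i+s_1+s_2)\le-4/3$.
\end{proof}

\begin{lemma}\label{theta}
If $G$ is not cubic, then $G$ is $C_6$, $\Theta_1$, $\Theta_2$ or $\Theta_3$.
\end{lemma}

\begin{proof}
If a light point lies on two light lines, or dually, then $G=C_6$ by Lemma~\ref{twin}. Otherwise take a light point $z$, with lines $\{z,a\}$ and $\{z,b,c\}$. Then $a\sim b,c$. By Lemmas~\ref{twin} and~\ref{pair}, the line $ab$ is light exactly when $b$ is. If $b$ and $c$ are both light, then $G=\Theta_1$.

So let $b$ be heavy, with $ab=\{a,b,x\}$. By (C) and its dual, both $x$ and the remaining line $m_b$ on $b$ are heavy. If $c$ is heavy, define $x'$ and $m_c$ in the same way.

We claim that $x'\not\sim b$, and symmetrically $x\not\sim c$. Suppose that $x'\sim b$. Since $Q_z(a+b-x)=19/15<4\gamma_1$, we have $x\sim x'$. Let $w$ be the third point of $xx'$. If $w\not\sim c$, it yields $25\gamma_1>10.9=Q_z(3a+3b+3c-5x')$. If $w\sim c$, then $x\not\sim c$ and $Q_z(4x-3w-3a-3b+3c)\le-1.1$. This proves the claim.

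If $x$ lies on a light line $\{x,s\}$, then $s$ is light. By Lemma~\ref{simp}, its other line is then $m_b$, and $x$ is adjacent to every point of $m_b$. Call a neighbour of $x$ \emph{pure} if it is adjacent to neither $a$ nor $b$. Unless $x\sim x'$, every heavy line on $x$ other than $ab$ contains a pure point.

\medskip\noindent\textbf{Case 1:} $c$ is light. Filling $z$ and $c$ in $x-\frac34(a+b)$ gives $Q<0.76$. Suppose there are pure points $w_1,w_2$ on different lines through $x$. They must be heavy and adjacent, so they lie on a line $\{w_1,w_2,w_3\}$. Adding $0.4(w_3-w_1-w_2)$ lowers $Q$ by at least $0.864$, which is impossible.

So $x$ lies on a light line $\{x,s\}$, and $m_b=\{b,s,r\}$ with $r\sim x$. If $r$ is light, then $G=\Theta_2$. Otherwise $xr=\{x,r,w\}$, and filling $z,c,s$ in $6a+3b-8x-3r+5w$ gives $Q<-0.36$.

\medskip\noindent\textbf{Case 2:} $c$ is heavy and $x\not\sim x'$. We have $Q_z(a+0.6b-x)<1.06<\gamma_1+\gamma_2$, and $x'$ has field $1$. So there is at most one pure point, and we get $s$ and $r$ as before. If $r$ is light, then Case~1 applies with $s$ in place of $z$. Otherwise $xr=\{x,r,w\}$. Filling $z$ and $s$ in $a-x$ gives $Q=11/15$, whereas $x'$ and $w$ yield $2\gamma_1$.

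\medskip\noindent\textbf{Case 3:} $c$ is heavy and $\{x,x',r\}$ is a line. Then $x,b,c,x'$ induce a $4$-cycle, with third lines $m_x,m_b,m_c,m_{x'}$. If $m_x$ and $m_{x'}$ are both light, then $r\in m_b\cap m_c$ and $G=\Theta_3$.

If only $m_{x'}=\{x',s\}$ is light, then $m_c=\{c,r,s\}$. Lemma~\ref{C4} forces $m_b=\{b,r,v\}$ and $m_x=\{x,v,w\}$. Filling $z$ and $s$ in $5x-2(a+x')-3(b+r)+3c+2v-3w$ gives $Q<-2$.

If both are heavy, Lemma~\ref{C4} gives points $v=m_b\cap m_c$ and $w=m_x\cap m_{x'}$. If $r\not\sim w$, then $Q_z(3a-2x-2x'+2r+2w)\le-0.5$. If $r\sim w$, then $r\ne v$ and $Q_z\bigl(a+\frac12(b+c-x-x')\bigr)=16/15$, whereas $v,r,w$ yield $\gamma_1+\gamma_2$.
\end{proof}

\subsection{Bipartite with girth at least $6$: cubic graphs}\label{cubic}

Now let $G$ be cubic. Its eigenvalues are $\pm\sqrt{3+\mu}$, where $\mu$ runs over the eigenvalues of the $6$-regular graph $X$. We know that $\lambda_{\min}(X)\ge-2.2$, and must show that $\lambda_{\min}(X)\ge-2$.

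If $Bx=-2x$ on the support of $x$, then $Q(x)=\|x\|^2/5$. The field of $x$ is then $(B+2I)x$, and its sum is eight times the sum of $x$.

\begin{lemma}\label{small}
The graph $X$ has no induced $K_{1,1,3}$. The field of an induced $6$-cycle is either zero or $a-b$, where $a$ and $b$ are non-adjacent and have at least four common neighbours.
\end{lemma}

\begin{proof}
On $K_{1,1,3}$ take $x=(1,1,-1,-1,-1)$, so that $Q(x)=1$. The field has sum $-8$ and no entry below $-1$. So eight points have field $-1$. Each is adjacent to at most five of the others, so they yield $8/7.2>1$.

The alternating vector $x$ of a $6$-cycle has $Q(x)=1.2$, which is less than $4\gamma_1$, $2\gamma_2$ and $5/3$. So a non-zero field is $\varphi=a-b$ with $a\not\sim b$. Suppose that $a$ and $b$ have $6-n$ common neighbours, where $n\ge3$. The vector $w=B\varphi$ has $n$ entries $1$ and $n$ entries $-1$, and $x^Tw=2$. For $g=\varphi-w/(2n)$, the form $Q$ and its associated bilinear form satisfy
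\[
Q(g)\le2.4+\frac{n+1.2}{2n}\le3.1,\qquad Q(x,g)=2-\frac{1}{5n}\ge\frac{29}{15}.
\]
As $(29/15)^2>1.2\cdot3.1$, this contradicts the Cauchy--Schwarz inequality.
\end{proof}

A \emph{subdivided prism} in $G$ consists of two hexagons $(h_i)$ and $(h_i')$, indexed by $\mathbb Z_6$, and six vertices $c_i$, with $c_i$ joined to $h_i$ and $h_i'$. The word ``joined'' will refer to edges of $G$.

\begin{lemma}\label{rings}
If $X$ has an induced $4$-cycle, then $\lambda_{\min}(X)\ge-2$ or $G$ contains a subdivided prism.
\end{lemma}

\begin{proof}
Let the points of a quadrangle $R$ induce a $4$-cycle. The lines $m_j$ and points $r_j$ of Lemma~\ref{C4} form a quadrangle $R^+$ disjoint from $R$. Call a vector on the points of $R$ \emph{odd} if it takes opposite values at opposite points. The rule $(Tf)(r_j)=(f(p_j)+f(p_{j+1}))/\sqrt2$ maps odd vectors on $R$ to odd vectors on $R^+$, and in these coordinates it is a rotation through $\pi/4$.

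Take a maximal sequence of disjoint quadrangles $R_1,\dots,R_k$ with $R_{i+1}=R_i^+$, so that $k\ge2$. If $k\ge5$, the odd vectors on $R_1,\dots,R_4$ give $\lambda_{\min}(X)\le-2\sqrt2\cos(\pi/5)<-2.28$. Hence $k\le4$.

Suppose that $R_k^+$ exists. By maximality it meets some $R_i$. If one of its points lies in some $R_i$, then both its lines on that point lie in $R_1$. If one of its lines lies in some $R_i$, then that line and both its points in $R_k^+$ lie in $R_1$. So $R_k^+=R_1$, and the $R_i$ cover $G$. On vectors that are constant on each $R_i$, or alternating on each $R_i$, the eigenvalues of $B$ are at least $-2$. On odd vectors $B=\sqrt2(T+T^{-1})$. On each $R_i$, the map $T^k$ is a product of rotations through $\pi/4$ and a symmetry of the square, so $T^{8k}=I$. An eigenvalue below $-2$ would therefore be $-2\sqrt2\cos(j\pi/4k)$ with $0\le j<k\le4$. This is less than $-2.35$, so there is no such eigenvalue.

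Otherwise two opposite points $r_1,r_3$ of $R_k$ are adjacent. Put $g=r_1-r_3$. If $k\ge3$, then $2g-2T^{-1}g+T^{-2}g$ has Rayleigh quotient $-(4+12\sqrt2)/9<-2.3$. So $k=2$. Now $r_1,p_2,p_3,r_3$ induce a $4$-cycle, so the lines $p_1p_2$ and $p_3p_4$ meet by Lemma~\ref{C4}. The hexagons through $p_1,p_2,r_1$ and through $p_4,p_3,r_3$ then lie in a subdivided prism.
\end{proof}

\begin{lemma}\label{prism}
If $G$ contains a subdivided prism, then $\lambda_{\min}(X)\ge-2$.
\end{lemma}

\begin{proof}
Let $h_0$ be a point, and let $t_i$ be the third vertex joined to $c_i$. Since $h_i,h_i'$ and $c_{i-1},c_{i+1},t_i$ do not induce $K_{1,1,3}$ in $X$ or $X^*$,
\begin{equation}\label{tK}
t_{i-1}=t_{i+1},\quad\text{or $t_i$ is joined to $t_{i-1}$ or to $t_{i+1}$.}
\end{equation}

\noindent\textbf{Case 1:} two of the $t_i$ coincide, say $t_1=t_5$. Lemma~\ref{C4} for the cycle $c_1,h_2,h_4,c_5$ gives $t_2=t_4$. If also $t_3=t_1$, then $t_0=t_2$ in the same way.

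Suppose that $t_3\ne t_1$. Then $t_2\notin t_3$, for otherwise the three points of $t_3$, together with $h_2$ and $h_4'$, would induce $K_{1,1,3}$. So $t_2\in t_1$ by \eqref{tK}, and Lemma~\ref{C4} for $h_0,h_2,t_2,c_5$ gives $t_0=c_3$. In both situations $G$ has $20$ vertices and $X$ is the line graph of $K_5$.

\medskip\noindent\textbf{Case 2:} the $t_i$ are distinct. By \eqref{tK} they lie outside the prism. If $t_0\sim t_2$, then Lemma~\ref{C4} for $h_0,h_2,t_2,t_0$ shows that $t_2t_3$ and $t_5t_0$ are edges of $G$; the same holds with all indices shifted. So if some $t_i$ is joined to both $t_{i-1}$ and $t_{i+1}$, then the $t_i$ form a hexagon. The eigenvalues of $G$ are then the numbers $\theta\in\{\pm1,\pm2\}$ and the roots of $\lambda^2-\theta\lambda-3$, and none lies in $(-1,1)$.

Otherwise we may assume that the edges among the $t_i$ are $t_0t_1$, $t_2t_3$ and $t_4t_5$, and the third vertices $u_i$ joined to the $t_i$ are new and distinct. This configuration has the symmetries $i\mapsto i+2$ and $i\mapsto1-i$. No $u_i$ is joined to $u_{i+1}$: an edge $u_0u_1$ creates a $4$-cycle in $G$, and an edge $u_1u_2$ gives the induced cycle $h_2,c_1,u_1,t_2$, with non-zero field at $h_0'$. Call an edge $u_iu_{i+3}$ a \emph{diagonal}.

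(a) \emph{If the lines $u_0$ and $u_2$ meet in a point $b$, then $u_4=\{t_4,b,u_1\}$. By symmetry, all three diagonals are then present.}

Let $m$ be the third line on $b$. The induced cycle $t_0,b,t_2,c_3,h_4,h_0$ has field $u_1+t_4-(m\setminus\{b\})$, and we must show that this is zero. If not, then by Lemma~\ref{small} it is $t_4-d$ or $u_1-d$ with $d\in m$. In the first case $d$ is adjacent to none of $h_4,h_4',c_5$, contradicting that lemma. In the second case $m=u_4$. As $d\not\sim c_1,t_0$, the point $d$ is adjacent to the other four neighbours of $u_1$. Choose two of them, $e$ and $e'$, on different lines through $u_1$ and on different lines through $d$. If $e\not\sim e'$, the cycle $u_1,e,d,e'$ has non-zero field at $c_1$. If $e\sim e'$, the points of $ee'$ together with $u_1$ and $d$ induce $K_{1,1,3}$.

(b) \emph{If $u_3\in u_0$ and $u_5\in u_2$, then $u_3\sim u_5$.}

Otherwise $t_0,u_3,t_2,u_5,c_5,h_0$ is an induced cycle with field $1$ at both $h_2'$ and $h_4'$.

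(c) \emph{At least two diagonals are present.}

Otherwise we may assume that $u_3\notin u_0$ and $u_5\notin u_2$, and then $u_0$ and $u_2$ are disjoint by (a). The vector
\[
t_0-t_2-c_1+c_5+h_2+h_2'-\tfrac12(h_0+h_0'+h_4+h_4')
\]
has $Q=1.4<2\gamma_3$. But its field is $1$ on $u_5$ and $u_0\setminus\{t_0\}$, and $-1$ on $u_3$ and $u_2\setminus\{t_2\}$.

By (a)--(c) and their mirror images, all diagonals are present, $u_0,u_2,u_4$ share a point, and $u_1,u_3,u_5$ share a line. This determines a graph on $32$ vertices. Decomposing $B$ under $h_i\leftrightarrow h_i'$ and $i\mapsto i+2$ gives the spectrum of $X$: the eigenvalues $6$, $1$ and $(3\pm\sqrt{17})/2$ once, $(3\pm\sqrt5)/2$ twice, and $-2$ eight times.
\end{proof}

For the rest of this subsection we may assume that \emph{neither $X$ nor $X^*$ has an induced $4$-cycle}.

\begin{lemma}\label{fano}
If some $4$-clique $K$ of $X$ contains no line, then $X=K_7$.
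\end{lemma}

\begin{proof}
The six lines joining points of $K$ form three opposite pairs. As $X^*$ has no induced $4$-cycle, at least two of these pairs meet, say at $d$ and $d'$. Let the third pair be $\{k_1,k_2,s\}$ and $\{k_3,k_4,s'\}$.

Suppose that $s=s'$. There is no induced $K_{1,1,3}$, so two of $d,d',s$ are adjacent; say $\{d,d',o\}$ is a line. If $o=s$, then $X=K_7$. Otherwise $Q(3K-5(d+d'+s)+5o)\le-2.8$.

Suppose that $s\ne s'$ and that $\{d,d',o\}$ is a line. If $o=s$, the previous paragraph applies to $\{k_1,k_2,d,d'\}$, and similarly if $o=s'$. Otherwise the lines $k_1d$, $k_1d'$, $k_1k_2$, $k_3k_4$ and $dd'$ induce $K_{1,1,3}$ in $X^*$.

Finally suppose that $s\ne s'$ and $d\not\sim d'$. To avoid induced copies of $C_4$ and $K_{1,1,3}$, we need $s\not\sim s'$, and each of $s,s'$ must be adjacent to exactly one of $d,d'$. So we may take $s\sim d$ and $s'\sim d'$. No point $a$ of the remaining line on $s$ is adjacent to $d'$, because of the cycle $a,s,k_1,d'$. So one such point $a\ne s$ is not adjacent to $s'$. Choose $a'$ symmetrically. Then
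\[
Q\bigl(2(k_1+k_2-k_3-k_4)-2(s-s')+d-d'+a-a'\bigr)\le-2.4.\qedhere
\]
\end{proof}

\begin{lemma}\label{pin}
Unless $X=K_7$, there are no seven points $p,a_i,b_i$, with $i\in\mathbb Z_3$, such that $\{a_0,a_1,a_2\}$ and all $\{p,a_i,b_i\}$ are lines and $b_i\sim a_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
Let $o_i$ be the third point of $b_ia_{i+1}$. Lemma~\ref{fano} gives $b_i\not\sim a_{i+2}$. The absence of induced $4$-cycles then gives, in turn, $b_i\not\sim b_j$, $o_i\not\sim b_j$ and $o_i\not\sim o_j$ for $i\ne j$. So the set $S$ of these ten points carries no further edges.

Let $F_i$ be the two neighbours of $b_i$ outside $S$, and $O_i$ the four neighbours of $o_i$ outside $S$. For the same reason, the $F_i$ are disjoint and $O_i\cap F_{i+1}=\emptyset$. Also $O_i\cap O_{i+1}\subseteq F_i$. Indeed, a point $u\in(O_0\cap O_1)\setminus F_0$ gives an induced cycle $u,o_0,b_0,a_0,a_2,o_1$ with non-zero field at $p$. The four common neighbours given by Lemma~\ref{small} would form a clique among the neighbours of $p$, and there is none. Hence, if $O_i\ne F_i\cup F_{i-1}$, some point of $O_i$ has $o_i$ as its only neighbour in $S$.

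Let $\Gamma$ be the inverse of the matrix of $Q$ on $S$. Using the cyclic symmetry, one finds the following entries, to three decimal places:
\[
\begin{array}{ccccccc}
b_ib_i&b_ib_{i+1}&o_io_i&o_io_{i+1}&b_io_i&b_io_{i+1}&b_io_{i+2}\\\hline
1.811&0.453&1.245&-0.112&-0.767&-0.601&0.227
\end{array}
\]
If $g$ vanishes on $S$ and has field $\sigma$ there, then $0\le Q(g-\Gamma\sigma)=Q(g)-\sigma^T\Gamma\sigma$.

Suppose that $u\in F_0\setminus O_0$. Take $v\in O_0$ with no other neighbour in $S$, and let $g=u-v$. Then $Q(g)\le4.4$. But $\sigma$ is $b_0-o_0$ or $b_0-o_0+o_1$, so $\sigma^T\Gamma\sigma>4.58$. Therefore $F_i\subseteq O_i$ for all $i$.

Suppose that $u\in F_0\setminus O_1$. Take $v\in O_1$ with no other neighbour in $S$, and let $u'$ be the point of $F_1$ on $o_1v$. If $u\sim u'$, then the induced cycle $u,o_0,a_1,a_2,o_1,u'$ has non-zero field at $b_0$ and $b_2$, which have only two common neighbours. So $u\not\sim u'$, and $g=u-v+u'$ has $Q(g)=4.6$. But $\sigma$ is $b_0+o_0+b_1$ or $b_0+o_0+b_1+o_2$, so $\sigma^T\Gamma\sigma>4.68$.

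Therefore $O_0\cap O_1=F_0$. The four lines joining $o_0$ and $o_1$ to $F_0$ now induce a $4$-cycle in $X^*$, a contradiction.
\end{proof}

\begin{lemma}\label{strip}
If $G$ has a quadrangle, then $\lambda_{\min}(X)\ge-2$.
\end{lemma}

\begin{proof}
Assume that $X\ne K_7$. Call five distinct points $(v_0,\dots,v_4)$ a \emph{strip} if $\{v_0,v_1,v_3\}$ and $\{v_1,v_2,v_4\}$ are lines and $v_0\sim v_2\sim v_3\sim v_4$. A quadrangle has a chord in both $X$ and $X^*$, and so gives a strip. Lemma~\ref{fano} shows that $v_0\not\sim v_4$ in every strip.

Let $v_5$ be the third point of $v_2v_3$. By Lemma~\ref{small} it is adjacent to $v_0$ or $v_4$. Since $(v_4,v_1,v_3,v_2,v_0)$ is also a strip, we may assume that $v_5\sim v_4$, so that $(v_1,\dots,v_5)$ is a strip. In the same way, the third point $v_6$ of $v_3v_4$ is adjacent to $v_1$ or $v_5$. The first option contradicts Lemma~\ref{pin} with $p=v_3$, so $(v_2,\dots,v_6)$ is a strip.

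Continuing, we get an eventually periodic sequence, and we extend its periodic part to all $i\in\mathbb Z$. The six neighbours of $v_i$ are $v_{i\pm1},v_{i\pm2},v_{i\pm3}$. Choose $v_j=v_{j+n}$ with $n>0$ least. Comparing neighbours gives $v_{j+n-i}=v_{j-i}$ for $i=3,2,1$ in turn. So the sequence has period $n$, and $X$ is a circulant with eigenvalues
\begin{equation}\label{circ}
-2+4c(2c-1)(c+1),\qquad c=\cos(2\pi l/n),\quad 0\le l\le n/2.
\end{equation}
This is below $-2$ exactly when $l/n\in(\frac16,\frac14)$, and it is below $-2.23$ when $l/n\in[0.175,0.24]$. The latter interval is longer than $1/16$, so $n\le15$. It also contains $\frac2{11},\frac15,\frac3{14},\frac29,\frac3{13}$, which are all the fractions in $(\frac16,\frac14)$ with denominator at most $15$. So no eigenvalue is below $-2$.
\end{proof}

It remains to show that $G$ must have a quadrangle. Suppose that it has none.

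The lines on a point $p$ split its neighbours into three \emph{pairs}; call the other edges among these neighbours \emph{cross edges}. There are no two disjoint edges between two pairs. Also, if two cross edges form a path through all three pairs, then its three points form a line. In that case there are no cross edges off this line, and we call $p$ an \emph{apex}.

It follows that if there are three disjoint cross edges, the neighbours of $p$ induce a $6$-cycle. Also, a point with cross edges to both points of a pair is itself an apex.

\begin{lemma}\label{noC6}
Neither $X$ nor $X^*$ has an induced $6$-cycle.
\end{lemma}

\begin{proof}
Non-adjacent points have at most two common neighbours, so every induced cycle $p_1,\dots,p_6$ has zero field. Let $\ell_j=p_jp_{j+1}$, and let $m_j$ be the third lines. Since $m_j$ misses $m_{j+2}$, it meets exactly two of $m_{j-1},m_{j+1},m_{j+3}$. So the number $\kappa$ of opposite pairs $m_j,m_{j+3}$ that meet is $0$, $2$ or $3$.

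If $\kappa\in\{0,3\}$, then the $\ell_j$ induce a $6$-cycle in $X^*$. Indeed $\ell_1$ cannot meet $\ell_4$, and if $\ell_1$ met $\ell_3$, these two lines would form a quadrangle with $m_2,m_3$ or with $m_1,m_4$.

Next, no $m_i$ meets an $\ell_j$ off the cycle. Such a point on $\ell_6$ could only be $m_2\cap m_5$. Neither $m_4$ nor $m_6$ can then meet both $m_1$ and $m_5$, so $m_1$ meets $m_2$. Symmetrically $m_6$ meets $m_5$, and hence $\kappa=3$. But $m_2$ meets exactly three of the $\ell_j$, so their cycle has non-zero field.

Suppose that $\kappa\ge2$. Label the cycle so that $o=m_2\cap m_5$ and $o'=m_3\cap m_6$ exist and $m_1$ meets $m_2$. The cycle $p_2,p_3,o',p_6,p_5,o$ is induced. Its third line $e$ at $o$ must therefore meet two of $\ell_1$, $\ell_4$ and the third line $e'$ at $o'$. However $e$ misses $\ell_1$, because of the lines $e,\ell_1,m_1,m_2$. Similarly $e$ misses $\ell_4$ if $m_5$ meets $m_4$, and it misses $e'$ if $m_5$ meets $m_6$. This is a contradiction.

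So consecutive third lines meet in every induced $6$-cycle of $X$ or $X^*$. Applying this to the $p_j$ and to the $\ell_j$ gives three disjoint cross edges at $p_1$. The neighbours of $p_1$ thus induce a $6$-cycle. Its third lines at the two ends of a cross edge meet, and this gives a quadrangle through $p_1$.
\end{proof}

\begin{lemma}\label{quad}
The assumption that $G$ has no quadrangle is contradictory.
\end{lemma}

\begin{proof}
Choose a point $p_1$, taking an apex if there is one. If there is no apex, the cross edges at $p_1$ are disjoint, and by Lemma~\ref{noC6} there are at most two. In either case $p_1$ has neighbours $p_0,p_2$, in different pairs, that lie on no cross edge. Let $\{a,b\}$ be the remaining pair.

Let $V=\{v,v'\}$ and $W=\{w,w'\}$ be the pairs at $p_0$ not containing $p_1$. Define $U=\{u,u'\}$ and $Z=\{z,z'\}$ at $p_2$ in the same way. These eight points are distinct, and all have field $1$ for
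\[
f=p_0+p_2-1.25p_1+0.4(a+b),\qquad Q(f)=1.8615.
\]
As $3\gamma_2=1.875$ and $\gamma_2+3\gamma_1>1.98$, they contain no induced $3K_2$ or $K_2+3K_1$. We call these two graphs \emph{forbidden}. The following rules hold, as do their symmetric versions.
\begin{enumerate}
\item[(R1)] No point of $V\cup W$ has two non-adjacent neighbours in $U\cup Z$. Between two non-adjacent points of $V\cup W$ and two non-adjacent points of $U\cup Z$ there is at most one edge.
\item[(R2)] There are no two disjoint edges between two of the pairs $V,W,U,Z$.
\item[(R3)] If $w'\sim v,v'$, then there are no edges $vy,v'y'$ with $y,y'\in U\cup Z$ distinct and non-adjacent.
\end{enumerate}
Rule (R1) holds because there is no induced $C_4$ or $C_6$, and (R2) because there is no quadrangle. In (R3), $w'$ is an apex, so $p_1$ is one too. Hence the third points $q\in p_0p_1$ and $q'\in p_1p_2$ are adjacent. The point $p_0$ is not an apex, so $q\not\sim v,v'$. The cycle $v,p_0,q,q',p_2,y$ then needs the chord $q'y$. Likewise $q'\sim y'$, and this forces $y\sim y'$.

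By (R2) we may assume that $w$ has no neighbour in $V$ and that $z$ has none in $U$. If $w\sim z$, then $V\cup U\cup\{w,z\}$ is forbidden by (R1). So $w\not\sim z$, and by (R1) and symmetry we may assume that $w$ has no neighbour in $U$.

By (R2), $V\cup U$ contains an induced $K_2+K_1$. So $z$ has a neighbour in $V$, say $v'$. Then $w'\sim v'$, since otherwise $W\cup U\cup\{v',z\}$ is forbidden. If also $z\sim v$, then $w'\sim v$ for the same reason. In that case $v,z,v',w'$ is a quadrangle, unless $w'$ lies on (say) $vz$, and then $z,v',p_0,w'$ is one. Hence $z\not\sim v$.

As $U\cup\{v,w,z\}$ is not forbidden, $v$ has a neighbour $u\in U$. Now $w'\not\sim v$ by (R3), $z'\not\sim v$ by (R2), and $w'\not\sim u$ by (R1). As $W\cup Z\cup\{v,u\}$ is not forbidden, $z'\sim u$. If $v\sim u'$, then similarly $z'\sim u'$, and $v,u,z',u'$ is a quadrangle. So $v\not\sim u'$. Also $z'\not\sim v'$, because of the cycle $v,u,z',v'$.

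The set $\{u',v,w,z\}$ is now independent. Adding $w'$ does not make it forbidden, so $w'\sim z$ or $w'\sim u'$. By (R1) exactly one of these holds.

If $w'\sim z$, the cycle $p_0,v,u,z',z,w'$ needs the chord $w'z'$. Then $z'\not\sim w$ by (R2). The lines on $z'$ are $z'z$, $z'u$ and $z'w'$, so $z'\not\sim u'$. Thus $\{u',v,w,z,z'\}$ is forbidden.

If $w'\sim u'$, then $z'\not\sim u'$ by (R3), and $w'\not\sim z'$ because of the cycle $w',v',z,z'$. So $w',v',z,z',u,u'$ is an induced $6$-cycle, the final contradiction.
\end{proof}

Theorem~\ref{bip} now follows from Theorem~\ref{known} and Lemmas~\ref{girth4}, \ref{theta}, \ref{rings}, \ref{prism}, \ref{strip} and~\ref{quad}.

\subsection{Non-bipartite graphs}\label{nonbip}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{bip} we may assume that $G$ is not bipartite. Then $G\times K_2$ is connected, bipartite and subcubic, and its eigenvalues are those of $G$ and their negatives. So it suffices to show that $G\times K_2\ne H^+(3)$.

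A bipartite double has an automorphism that exchanges the colour classes and sends no vertex to a neighbour. In $H^+(3)$, only $t$ and $t'$ have two neighbours of degree two. Any automorphism exchanging the colour classes therefore exchanges these two adjacent vertices.
\end{proof}

\subsection{Gap sets}

\begin{corollary}
For cubic graphs, and for subcubic graphs, every gap set containing $(-2/\sqrt5,2/\sqrt5)$ is contained in $(-1,1)$.
\end{corollary}

\begin{proof}
If $\mathcal I$ is such a gap set, then so is $\mathcal I\cup(-1,1)$, by Theorem~\ref{main}. But $(-1,1)$ is a maximal gap set for both classes \cite{GR,HJ}.
\end{proof}

\section{Open problems and future work}

What is the optimal constant for cubic graphs alone? Consider the configuration with point set $\mathbb Z_{19}$ and lines $\{i,i+1,i+8\}$. The eigenvalues of $X$ other than $6$ are the roots of $x^3+x^2-6x-7$, the least of which is $-2.2851\ldots$. So the incidence graph has smallest positive eigenvalue $0.8454\ldots$, and the optimal constant lies between this number and $2/\sqrt5$.

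One can also allow finitely many exceptions, and ask for the infimum of those $a$ for which every sufficiently large connected cubic graph avoiding $(-a,a)$ is $\GM(k)$ or $\KS(k)$. By \eqref{circ}, the incidence graphs of the configurations on $\mathbb Z_n$ with lines $\{i,i+1,i+3\}$ avoid $(-0.6,0.6)$. So this infimum lies between $0.6$ and $2/\sqrt5$. We do not know its value.

\begin{thebibliography}{9}
\bibitem{AJJ} H. Acharya, B. Jeter and Z. Jiang, Median eigenvalues of subcubic graphs, arXiv:2502.13139.
\bibitem{AJ} H. Acharya and Z. Jiang, Beyond the classification theorem of Cameron, Goethals, Seidel, and Shult, arXiv:2404.13136.
\bibitem{CGSS} P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, Line graphs, root systems, and elliptic geometry, \emph{J. Algebra} 43 (1976), 305--327.
\bibitem{DC} M. Doob and D. Cvetkovi\'c, On spectral characterizations and embeddings of graphs, \emph{Linear Algebra Appl.} 27 (1979), 17--26.
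\bibitem{GM} K. Guo and B. Mohar, Large regular bipartite graphs with median eigenvalue 1, \emph{Linear Algebra Appl.} 449 (2014), 68--75.
\bibitem{GR} K. Guo and G. F. Royle, Cubic graphs with no eigenvalues in the interval $(-1,1)$, arXiv:2409.02678.
\bibitem{HJ} S. Huang and Z. Jiang, Subcubic graphs without eigenvalues in $(-1,1)$, arXiv:2601.01482.
\bibitem{KS} A. J. Koll\'ar and P. Sarnak, Gap sets for the spectra of cubic graphs, \emph{Commun. Amer. Math. Soc.} 1 (2021), 1--38.
\end{thebibliography}

\end{document}
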